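\documentclass[aps,pre,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Landau-Khalatnikov problem for an arbitrary convex equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The one-dimensional expansion of a relativistic slab into vacuum is solved for any
convex barotropic equation of state with subluminal sound velocity. The solution is
written as an average over a persistent random walk in rapidity and is proved to be
single-valued at all times. The rapidity distribution of entropy on an isotherm is
exactly the probability distribution of this walk. The boundaries of the
rarefaction waves are found in closed form and the width of the distribution in
quadratures. The asymptotic solution is obtained with its pre-exponential factor
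and an error bound. Particle spectra are shown to obey a linear equation in the
initial entropy density, which gives an exact formula for the sound velocity in
terms of the rapidity width.
\end{abstract}

\maketitle

\section{Introduction}

The hydrodynamic theory of multiple production goes back to the work of L.~D.~Landau
\cite{landau} of 1953. In his picture, a collision leaves a thin layer
$-l\le x\le l$ of hot matter at rest, which then expands along the collision axis.
Two rarefaction waves run into the layer and meet at its center, and the main task
is to find the flow in the region where they overlap. Landau did this
asymptotically for the equation of state $p=\eps/3$. I.~M.~Khalatnikov \cite{khal}
reduced the problem to a linear equation and solved it exactly. His solution and
the rapidity distributions following from it were developed in
Refs.~\cite{bl,milekhin,bps,wong}, and further flows were constructed in
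Ref.~\cite{ps}. A.~M.~Kamchatnov \cite{kamch} used the Riemann method to obtain a
manifestly symmetric form of the solution, from which he derived the motion of the
boundaries of the overlap region, the cooling law at the center, and the
pre-exponential factor in Landau's asymptotics.

In all these solutions the sound velocity is constant, whereas in hadronic matter
it changes considerably during cooling. Khalatnikov's equation remains linear in
that case, but its Riemann function is known only for special equations of state.
A model with two constant sound velocities was treated in Ref.~\cite{suzuki}, and
the extension to a varying one is named as a task for the future in
Refs.~\cite{bps,sy}. To our knowledge, it has not been carried out. The question is
of practical interest, since measured rapidity widths are converted into an
energy-dependent sound velocity \cite{pb} by means of a formula \cite{shuryak}
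derived for a constant one.

In this paper we solve the problem for every convex equation of state. Apart from
borderline cases, this is the whole class for which the expansion is free of
shocks. We show that in suitable variables the hodograph equations describe a
persistent random walk with a variable reversal rate. The connection of such walks
with the telegraph equation is due to Goldstein and Kac \cite{goldstein,kac} (for
variable rates see, e.g., Refs.~\cite{iacus,ag}). What we add is that the walk gives
the physical flow itself, rarefaction waves included. The main results are the
solution (\ref{main}), its asymptotic form (\ref{saddle}), the width (\ref{width}),
and the formula (\ref{inverse}) which recovers the equation of state from particle
spectra.

\section{Hydrodynamics with a variable sound velocity}

\subsection{Main equations}

We set the speed of light to unity and denote the sound velocity by $c$. For a
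smooth barotropic equation of state $p=p(\eps)$ we define $\sigma$ and $T$ by
$d\eps=Td\sigma$ and $\eps+p=T\sigma$, so that
\begin{equation}\label{c2}
 c^2=\frac{dp}{d\eps}=\frac{d\ln T}{d\ln\sigma}.
\end{equation}
At zero chemical potential these are the entropy density and the temperature, and
we shall call them so. For an isentropic fluid with a conserved charge they are the
charge density and the enthalpy per unit charge. Initial values carry the index $0$,
and $S=2l\sigma_0$ is the total entropy per unit transverse area.

We introduce the variables
\begin{equation}\label{defs}
 \rho=\int_\sigma^{\sigma_0}\frac{c\,d\sigma}{\sigma},\qquad
 Z=\frac{c\,\sigma}{T},\qquad \kappa=-\frac{Z'}{2Z},
\end{equation}
where a prime on a function means $d/d\rho$. As the matter cools, $\rho$ grows from
zero to a value $\rho_*\le\infty$ which corresponds to $\sigma=0$. From these
definitions,
\begin{equation}\label{derivs}
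 \sigma'=-\frac{\sigma}{c},\qquad T'=-cT,\qquad c'=1-c^2-2\kappa c.
\end{equation}
We also write
\begin{equation}\label{Lambda}
 \Lambda(\rho)=\int_0^\rho\kappa\,d\rho,\qquad e^{-\Lambda}=\sqrt{Z/Z_0}.
\end{equation}
Our assumptions on the equation of state are that, for $0<\sigma\le\sigma_0$ and
some constant $\bar c$,
\begin{equation}\label{assume}
 0<c\le\bar c<1,\qquad \kappa>0.
\end{equation}
The last inequality is the relativistic convexity condition. It is equivalent to
$T\,dc^2/dT>-2(1-c^2)$, so $c(T)$ need not be monotonic.

Let $v=\tanh y$ be the flow velocity. The equations of motion state that the forms
\begin{equation}\label{forms}
\begin{split}
 d\phi&=T(\cosh y\,dt-\sinh y\,dx),\\
 d\psi&=\sigma(\cosh y\,dx-\sinh y\,dt)
\end{split}
\end{equation}
are closed. The first defines the potential of Ref.~\cite{khal}, and the second is
the entropy carried across a line element. In diagonal form the equations read
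\cite{LL,anile}
\begin{equation}\label{diag}
\begin{split}
 &\prt_tr_\pm+v_\pm\prt_xr_\pm=0,\qquad r_\pm=y\mp\rho,\\
 &v_\pm=\frac{\sinh y\pm c\cosh y}{\cosh y\pm c\sinh y}.
\end{split}
\end{equation}

\subsection{Rarefaction waves}

In the wave centered at $x=l$ the invariant $r_+$ keeps its initial value, and
\begin{equation}\label{fan}
 y=\rho,\qquad \frac{x-l}{t}=v_-=\tanh(\rho-\operatorname{artanh}c).
\end{equation}
By Eq.~(\ref{derivs}),
$(\rho-\operatorname{artanh}c)'=2\kappa c/(1-c^2)$. Hence Eq.~(\ref{fan}) defines
a single-valued flow when $\kappa>0$, while an interval with $\kappa<0$ makes it
multivalued. This is why convexity is needed. The left wave is the mirror image of
the right one, and the two meet at $x=0$ at the time $t_c=l/c_0$.

\subsection{Equations in the hodograph plane}

In the overlap region we take as independent variables
\begin{equation}
 a=\frac{r_-}2=\frac{\rho+y}2,\qquad b=-\frac{r_+}2=\frac{\rho-y}2,
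\end{equation}
with $a,b\ge0$ and $a+b<\rho_*$. Equations (\ref{diag}) become
\begin{equation}\label{hod}
 \prt_ax=v_+\prt_at,\qquad \prt_bx=v_-\prt_bt.
\end{equation}
They are satisfied if we put
\begin{equation}\label{ansatz}
\begin{split}
 \prt_a(t\pm x)&=2SB\,(1\pm c)\,e^{\pm y}P_-,\\
 \prt_b(t\pm x)&=2SB\,(1\mp c)\,e^{\pm y}P_+,
\end{split}
\end{equation}
where $B=e^{-\Lambda}/(c\sigma)$ and $P_\pm(a,b)$ are new unknown functions. Since
$c\sigma=ZT$, we have $B'=(\kappa+c)B$. Together with Eq.~(\ref{derivs}) this gives
the identity
\begin{equation}\label{ident}
 \left[(1\pm c)Be^{\mp\rho}\right]'=\kappa\,(1\mp c)Be^{\mp\rho}.
\end{equation}
Writing $y=2a-\rho$ in the first line of Eq.~(\ref{ansatz}) and $y=\rho-2b$ in the
second, and using this identity, we find that the mixed derivatives agree if
$$
 (1\pm c)(\prt_bP_--\kappa P_+)=(1\mp c)(\prt_aP_+-\kappa P_-).
$$
This holds for both signs if and only if
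\begin{equation}\label{system}
 \prt_aP_+=\kappa(a+b)\,P_-,\qquad \prt_bP_-=\kappa(a+b)\,P_+ .
\end{equation}
Thus the equation of state enters through one positive coefficient only.

\section{Solution of the problem}

\subsection{Boundary conditions and motion of the boundaries}

The overlap region adjoins the right wave along $b=0$, where $y=\rho$. Consider the
curve
\begin{equation}\label{boundary}
\begin{split}
 t_R&=l\sqrt{\frac{\sigma_0T_0}{c_0c\,\sigma T}}\,(\cosh\rho-c\sinh\rho),\\
 x_R&=l+l\sqrt{\frac{\sigma_0T_0}{c_0c\,\sigma T}}\,(\sinh\rho-c\cosh\rho),
\end{split}
\end{equation}
which can also be written as
\begin{equation}\label{boundary2}
 t_R\pm x_R=\pm l+\tfrac12SB\,(1\mp c)\,e^{\pm\rho}.
\end{equation}
It starts at $t=t_c$, $x=0$, and each of its points lies on the ray (\ref{fan})
with the same $\rho$. By Eq.~(\ref{ident}), its derivative coincides with the first
line of Eq.~(\ref{ansatz}) when $P_-=\kappa/4$. Therefore the matching with the two
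rarefaction waves is achieved by the conditions
\begin{equation}\label{bc}
 P_-(a,0)=\tfrac14\kappa(a),\qquad P_+(0,b)=\tfrac14\kappa(b),
\end{equation}
and Eq.~(\ref{boundary}) is the law of motion of the right boundary. The left
boundary is $x=-x_R$.

\subsection{Representation by a random walk}

We solve Eqs.~(\ref{system}), (\ref{bc}) by the series
$P_\pm=\sum_{n\ge1}P^{(n)}_\pm$, where $P_+^{(1)}=\kappa(b)/4$,
$P_-^{(1)}=\kappa(a)/4$, and
\begin{equation}\label{series}
\begin{split}
 P_+^{(n+1)}(a,b)&=\int_0^a\kappa(a_1+b)P_-^{(n)}(a_1,b)\,da_1,\\
 P_-^{(n+1)}(a,b)&=\int_0^b\kappa(a+b_1)P_+^{(n)}(a,b_1)\,db_1.
\end{split}
\end{equation}
If $\kappa\le\kappa_2$ on $[0,\rho]$, induction gives
\begin{equation}\label{bound}
 0\le P_\pm^{(n)}\le\frac{\kappa_2}4\,\frac{(\kappa_2\rho)^{n-1}}{(n-1)!}.
\end{equation}
The series therefore converges factorially to a smooth and strictly positive
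solution. The same iteration shows that the solution is unique, and that any
nonnegative boundary data give a nonnegative solution.

Now let $\rho$ play the role of time for a point moving along the rapidity axis with
velocity $\nu=\pm1$. The point starts at $Y=0$, both directions being equally
probable, and reverses its direction at the moments of a Poisson process of
intensity $\kappa(\rho)$. At time $\rho$ it is at $Y=\int_0^\rho\nu\,d\rho$. If
$Y=y$, then $a$ and $b$ are the times spent moving to the right and to the left.

With probability $e^{-\Lambda}$ there is no reversal, and then $Y=\pm\rho$. A single
reversal, from left to right, has probability
$\frac12e^{-\Lambda}\kappa(b)\,db$, where $db=|dy|/2$. Its density in $y$ is thus
$e^{-\Lambda}P_+^{(1)}$. Conditioning on the last reversal reproduces the
recursion (\ref{series}), so $e^{-\Lambda}P^{(n)}_\pm$ is the density of paths with
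$n$ reversals and final direction $\pm$. The joint distribution of $Y$ and $\nu$ is
therefore
\begin{equation}\label{law}
\begin{split}
 &\mu_\pm(dy)=\left[\tfrac12e^{-\Lambda}\delta(y\mp\rho)+w_\pm(\rho,y)\right]dy,\\
 &w_\pm=e^{-\Lambda}P_\pm\quad\text{for}\quad|y|<\rho,
\end{split}
\end{equation}
with $w_\pm=0$ for $|y|>\rho$. Averages over it will be denoted by $\la\dots\ra$.

At fixed $\rho$ we have $\prt_y=(\prt_a-\prt_b)/2$, and Eq.~(\ref{ansatz}) gives
$$
 \prt_y(t\pm x)=\pm\frac S\sigma\,e^{\pm y}\sum_{\nu}\left(1\mp\frac\nu c\right)w_\nu .
$$
We integrate this from the boundary $y=\mp\rho$. According to Eq.~(\ref{boundary2})
and its mirror image, the boundary value is $-l+\frac12SB(1+c)e^{-\rho}$ for both
signs. Its second term is just the contribution of the $\delta$-function in
Eq.~(\ref{law}). We arrive at the solution of the Landau-Khalatnikov problem,
\begin{equation}\label{main}
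 t\pm x=-l+\frac{S}{\sigma}
 \left\la\left(1\mp\frac\nu c\right)e^{\pm Y}\,\Theta\bigl(\pm(y-Y)\bigr)\right\ra,
\end{equation}
where $|y|<\rho$ and $\Theta$ is the step function. Reflection in the plane $x=0$
interchanges the two signs, so the symmetry of the flow is explicit.

We shall also need the generating functions $M_\pm=\int e^{\lambda y}\mu_\pm(dy)$.
Over a time $d\rho$ the point moves by $\nu\,d\rho$ and turns with probability
$\kappa\,d\rho$, hence
\begin{equation}\label{Mpm}
 M_\pm'=\pm\lambda M_\pm+\kappa(M_\mp-M_\pm),\qquad M_\pm|_{\rho=0}=\tfrac12 .
\end{equation}
The sum $M=M_++M_-=\la e^{\lambda Y}\ra$ satisfies
\begin{equation}\label{M}
 (M'/Z)'=\lambda^2M/Z,
\end{equation}
with $M=1$ and $M'=0$ at $\rho=0$. Expansion in $\lambda^2$ gives all moments in
quadratures. In particular, the variance is
\begin{equation}\label{D}
 D=\la Y^2\ra=2\int_0^\rho d\rho_1\,Z(\rho_1)\int_0^{\rho_1}\frac{d\rho_2}{Z(\rho_2)} .
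\end{equation}

\subsection{Validity of the solution at all times}

A hodograph solution describes a flow only if it can be inverted. From
Eq.~(\ref{ansatz}),
\begin{equation}\label{tab}
\begin{split}
 \prt_at&=\frac{2Sw_-}{c\sigma}(\cosh y+c\sinh y)>0,\\
 \prt_bt&=\frac{2Sw_+}{c\sigma}(\cosh y-c\sinh y)>0,
\end{split}
\end{equation}
so the Jacobian $(v_--v_+)\,\prt_at\,\prt_bt$ never vanishes.

Next we show that $t\to\infty$ when $b\to\rho_*-a$ at fixed $a$. By
Eq.~(\ref{boundary}), $t_R\ge l(1-\bar c)\sqrt{\sigma_0/\sigma}$, which diverges as
$\rho\to\rho_*$. Since $t(a,b)\ge t(0,b)=t_R(b)$, this settles the cases $a=0$ and
$\rho_*=\infty$. In the remaining case $a$ and $b$ do not exceed
$\rho_1=\max(a,\rho_*-a)<\rho_*$. Let $w_0>0$ be the minimum of
$\kappa e^{-\Lambda}/4$ on $[0,\rho_1]$. The pair $P_\pm-w_0e^{\Lambda}$ solves
Eq.~(\ref{system}) with nonnegative data on this interval, so $w_\pm\ge w_0$. Then
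$\prt_bt\ge2Sw_0(1-\bar c)(1/\sigma)'$, and $t$ again diverges as $\sigma\to0$.

Now fix $t>t_c$ and define $a_t$ by $t_R(a_t)=t$. For each $a\in[0,a_t]$ there is
exactly one $b$ with $t(a,b)=t$. Along this level curve
$dx/da=(v_+-v_-)\,\prt_at>0$, so $x$ runs monotonically from $-x_R$ to $x_R$. Hence
Eq.~(\ref{main}) maps the hodograph domain one-to-one, with a smooth inverse, onto
the whole region between the two boundaries. Joined to the rarefaction waves, it is
a continuous, piecewise smooth solution of Eqs.~(\ref{diag}) for all $t>0$. Neither
shocks nor cavities appear.

\subsection{Flow far from the boundaries}

Let $0<\kappa_1\le\kappa\le\kappa_2$ on $[0,\rho]$ and fix $\delta>0$. Put
$K(\lambda)=\ln M$ and define a real $\lambda$ by $\prt_\lambda K=y$. We shall prove
that for large $\rho$ and $|y|\le(1-\delta)\rho$
\begin{equation}\label{saddle}
 w_\pm(\rho,y)=\frac{M_\pm(\lambda)\,e^{-\lambda y}}{\sqrt{2\pi\,\prt_\lambda^2K}}
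 \left[1+O\!\left(\frac1\rho\right)\right].
\end{equation}
All constants in this and the next subsection depend only on $\kappa_1$, $\kappa_2$
and $\delta$. In particular, $\kappa$ need not vary slowly. Equation (\ref{saddle})
has the form of the saddle-point approximation of probability theory \cite{daniels}.
It reduces the asymptotic flow, with its pre-exponential factor, to the ordinary
differential equations (\ref{Mpm}). The proof has four steps.

\emph{(i) Range of $\lambda$.} The function $K$ is even and convex, $K(0)=0$, and
$\prt_\lambda K$ increases from $-\rho$ to $\rho$. Paths without reversals give
$M\ge\frac12e^{(|\lambda|-\kappa_2)\rho}$. Since $|y|\ge K/|\lambda|$, it follows
that $|\lambda|\le(\kappa_2+1)/\delta$ for $\rho\ge1$.

\emph{(ii) Analyticity.} For complex $\lambda$ put $q=M_+/M_-=e^{\alpha+i\beta}$.
Equations (\ref{Mpm}) give $q'=2\lambda q+\kappa(1-q^2)$, that is,
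\begin{equation*}
\begin{split}
 \alpha'&=2\operatorname{Re}\lambda-2\kappa\sinh\alpha\cos\beta,\\
 \beta'&=2\operatorname{Im}\lambda-2\kappa\cosh\alpha\sin\beta,
\end{split}
\end{equation*}
with $\alpha=\beta=0$ initially. If $|\operatorname{Im}\lambda|<\kappa_1/2$, the
solution cannot leave the region $|\beta|\le\pi/6$,
$|\sinh\alpha|\le2|\operatorname{Re}\lambda|/\kappa_1$. So in any bounded part of
this strip the ratios $M_\pm/M$ are analytic, bounded, and bounded away from zero.
There $K=\lambda\int_0^\rho(q-1)(q+1)^{-1}d\rho$ is analytic and is $O(\rho)$. By
Cauchy's estimates, near the real axis the $\lambda$-derivatives of $M_\pm/M$ are
$O(1)$ and those of $K$ are $O(\rho)$.

\emph{(iii) Decay of the characteristic function.} Let $\lambda$ be real. We weight
the paths by $e^{\lambda Y}/M$. The Fourier transforms of the weighted distributions
are $\chi_\pm(k)=M_\pm(\lambda+ik)/M(\lambda)$. Denote by $h_\pm(\rho_1)$ the
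unweighted mean of $e^{\lambda[Y(\rho)-Y(\rho_1)]}$ given $\nu(\rho_1)=\pm1$. These
functions obey Eqs.~(\ref{Mpm}) with $\rho_1$ running backward from $h_\pm(\rho)=1$.
As in step (ii), $h_+/h_-$ lies between two positive constants.

Divide $[0,\rho]$ into $J=\lfloor\rho\rfloor$ equal blocks with ends $\rho_j$. The
weighted walk is again a Markov chain. Its probability of passing from direction
$\nu$ at $\rho_{j-1}$ to direction $\tilde\nu$ at $\rho_j$, with displacement $z$, is
the original one multiplied by
$e^{\lambda z}h_{\tilde\nu}(\rho_j)/h_\nu(\rho_{j-1})$. This factor also lies
between two positive constants. Consequently, in each block the paths with reversals
have a bounded density in $z$, by Eq.~(\ref{bound}), and those with exactly one
reversal have a density not smaller than some $\eta>0$ for $|z|<1$.

Write the Fourier transform in $z$ of the $2\times2$ transition matrix as
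$U_j=A_j+R_j$, where $A_j$ comes from paths without reversals and $R_j$ from the
rest. Take the largest absolute row sum as the norm. Then for some $\gamma>0$
\begin{equation}\label{norms}
\begin{split}
 &\|U_j\|\le1-2\eta\left(1-\left|\frac{\sin k}k\right|\right)
 \le e^{-\gamma\min(k^2,1)},\\
 &\|A_j\|\le1-2\eta\le e^{-\gamma},\qquad \int\|R_j\|^2dk\le C,
\end{split}
\end{equation}
the last bound by Parseval's theorem. The vector $(\chi_+,\chi_-)$ is a probability
vector multiplied by $U_1\cdots U_J$. Hence
$|\chi_++\chi_-|\le e^{-\gamma J\min(k^2,1)}$, and letting $k\to0$ we get
$\prt_\lambda^2K\ge2\gamma J$.

\emph{(iv) Inversion.} Paths without reversals do not contribute at $|y|<\rho$. Paths
whose reversals all lie in one block have density $O(Je^{-\gamma J})$. The total
weight of these two classes is of the same order. Sorting the other paths by the
first and the last block containing a reversal, we write their contribution to the
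matrix product as
$$
 \sum_{i<j}A_1\cdots A_{i-1}R_iU_{i+1}\cdots U_{j-1}R_jA_{j+1}\cdots A_J .
$$
By Eq.~(\ref{norms}) and the Cauchy-Schwarz inequality, the integral of its norm
over $|k|>k_0$ is $O(J^2e^{-\gamma k_0^2J})$ for any fixed $k_0\le1$. Thus, with an
exponentially small error,
$$
 \frac{e^{\lambda y}w_\pm}{M(\lambda)}\simeq\int_{-k_0}^{k_0}\frac{dk}{2\pi}\,
 \frac{M_\pm}{M}(\lambda+ik)\,e^{K(\lambda+ik)-K(\lambda)-iky}.
$$
By step (ii) the exponent is
$-\frac12k^2\prt_\lambda^2K-\frac i6k^3\prt_\lambda^3K+O(\rho k^4)$. We choose $k_0$
so small that the terms after the first do not exceed $\frac14k^2\prt_\lambda^2K$ in
modulus. The corrections to the Gaussian integrand of orders $k$ and $\rho k^3$ are
odd and integrate to zero. The remainder is
$O(k^2+\rho k^4+\rho^2k^6)\exp(-\frac14k^2\prt_\lambda^2K)$, and its relative
contribution is $O(1/\rho)$. This proves Eq.~(\ref{saddle}).

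Since $K=D\lambda^2/2+O(\rho\lambda^4)$ and $\lambda=O(|y|/\rho)$, a consequence is
the Gaussian law
\begin{equation}\label{gauss}
 w_++w_-=\frac1{\sqrt{2\pi D}}
 \exp\left[-\frac{y^2}{2D}+O\!\left(\frac1\rho+\frac{y^4}{\rho^3}\right)\right].
\end{equation}

\subsection{Cooling at the center}

At $x=0$ we have $y=0$, and Eq.~(\ref{main}) gives the exact time at which the center
reaches a given density,
$$
 t=-l+\frac S\sigma\left\la(1-\nu/c)\,e^{Y}\Theta(-Y)\right\ra .
$$
To evaluate it at large $\rho$, note that $c'\ge1-(1+2\kappa_2)c$, so $1/c$ is
bounded for $\rho\ge1$. For $|y|\le\sqrt\rho$, Eqs.~(\ref{saddle}) and (\ref{gauss})
give $w_\pm=(8\pi D)^{-1/2}[1+O((1+y^2)/\rho)]$. The values $Y<-\sqrt\rho$ contribute
$O(e^{-\sqrt\rho})$ to the average. The term $-l$ is negligible because
$\sigma\le\sigma_0e^{-\rho}$. We obtain
\begin{equation}\label{center}
 \sigma\,t=\frac{2l\sigma_0}{\sqrt{2\pi D}}\left[1+O\!\left(\frac1\rho\right)\right].
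\end{equation}
The deviation from the boost-invariant law $\sigma t=\mathrm{const}$ is thus
determined by the variance (\ref{D}) alone.

\subsection{Distribution of entropy over rapidity}

Substitution of Eq.~(\ref{ansatz}) into Eq.~(\ref{forms}) gives
\begin{equation}\label{psiphi}
 \prt_a\psi=Z\prt_a\phi=2Sw_-,\qquad -\prt_b\psi=Z\prt_b\phi=2Sw_+ .
\end{equation}
An isotherm consists of an arc in the overlap region and two straight segments in
the rarefaction waves. On the arc $da=-db=dy/2$. The right segment runs from the
point (\ref{boundary}) to $t=0$, $x=l$. On it $y=\rho$, and the increments of $\psi$
and $-Z\phi$ both equal $Se^{-\Lambda}/2$. Therefore along the whole isotherm
\begin{equation}\label{iso}
 d\psi\mp Z\,d\phi=2S\mu_\pm(dy).
\end{equation}
In particular $d\psi=S(\mu_++\mu_-)$: \emph{the entropy crossing an isotherm is
distributed over rapidity exactly as the position $Y$ of the walk}. The fraction
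$\sqrt{Z/Z_0}$ of it crosses inside the rarefaction waves.

Since $Z\,d\rho=-\sigma\,dT/T^2$ and $d\rho/Z=-T\,d\sigma/\sigma^2$, the squared width
(\ref{D}) can be expressed directly through the thermodynamic functions,
\begin{equation}\label{width}
 D=2\int_T^{T_0}\frac{\sigma_1\,dT_1}{T_1^2}
 \int_{\sigma_1}^{\sigma_0}\frac{T_2\,d\sigma_2}{\sigma_2^2},
\end{equation}
where $\sigma_j=\sigma(T_j)$. From $T_2/T_1\le(\sigma_2/\sigma_1)^{\bar c^2}$ we get
the bound $D\le2\ln(T_0/T)/(1-\bar c^2)$.

The sign of the deviation from the Gaussian shape is also fixed. If $M$ vanishes for
some $\rho$ and $\lambda$, we multiply Eq.~(\ref{M}) by $M^*$ and integrate to find
$\lambda^2\int|M|^2d\rho/Z=-\int|M'|^2d\rho/Z$. So all zeros are imaginary,
$\lambda=\pm ik_n$. As $M$ is an even entire function of exponential type, Hadamard's
theorem gives $M=\prod_n(1+\lambda^2/k_n^2)$. As in Newman's treatment of Ising models
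\cite{newman}, it follows that $D=2\sum k_n^{-2}$ and, for real $\lambda$,
\begin{equation}
 \la Y^4\ra-3D^2=-12\sum_nk_n^{-4}<0,\qquad M\le e^{D\lambda^2/2}.
\end{equation}
The excess kurtosis is negative for every convex equation of state.

\subsection{Particle spectra and the sound velocity}

Let the fluid turn into particles on the isotherm $\sigma=\sigma_f$. By the
Cooper-Frye formula \cite{cf}, the number of particles with rapidity $y_p$ and
transverse mass $m_\perp$ is proportional to the integral along the isotherm of
$$
 m_\perp f(m_\perp\cosh\xi)\,(\cosh y_p\,dx-\sinh y_p\,dt),
$$
where $\xi=y_p-y$ and $f$ is the thermal distribution. The last factor equals
$[\cosh\xi\,d\psi-(Z/c)\sinh\xi\,d\phi]/\sigma$. After integration over transverse
momentum,
\begin{equation}\label{CF}
 \frac{dN}{dy_p}=\mathcal N\int\left[f_e(\xi)\,d\psi-Zf_o(\xi)\,d\phi\right].
\end{equation}
Here $\mathcal N$ is the number of particles of the given species per unit entropy,
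$f_e$ is a positive even function with unit integral, and $f_o=f_e\tanh\xi/c_f$. None
of them depends on $\sigma_0$.

Denote by $F_\pm(\xi;\sigma_0)$ the mean of $f_e(\xi-Y)+\nu f_o(\xi-Y)$ over walks
which start at $\sigma_0$ in the direction $\pm$ and end at $\sigma_f$. Put
$F=(F_++F_-)/2$ and $H=(F_+-F_-)/2$. By Eq.~(\ref{iso}),
$dN/dy_p=\mathcal NSF(y_p;\sigma_0)$, so $F$ is the normalized spectrum.

We now vary $\sigma_0$ at fixed $\sigma_f$. Let
$s=\int_{\sigma_f}^{\sigma_0}c\,d\sigma/\sigma$, with $c$, $Z$ and $\kappa$ now taken
at $\sigma_0$. Increasing $s$ by $ds$ adds one step at the beginning of the walk, so
$\prt_sF_\pm=\mp\prt_\xi F_\pm+\kappa(F_\mp-F_\pm)$, or
\begin{equation}\label{back}
 \prt_sF=-\prt_\xi H,\qquad \prt_sH+2\kappa H=-\prt_\xi F,
\end{equation}
with $F=f_e$ and $H=f_o$ at $s=0$. Hence
$\prt_s^2F+2\kappa\,\prt_sF=\prt_\xi^2F$. In the variable $u=\ln\sigma_0$ we have
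$\prt_s=c^{-1}\prt_u$ and $2\kappa=(1-c^2)/c+c^{-2}dc/du$. The derivatives of $c$
cancel, and
\begin{equation}\label{evol}
 \prt_u^2F+\prt_uF=c^2(\sigma_0)\left(\prt_\xi^2F+\prt_uF\right).
\end{equation}
This is an exact equation for the dependence of the spectrum on the initial density.

The squared width $\Delta=\int\xi^2F\,d\xi$ of the spectrum satisfies
$\prt_s^2\Delta+2\kappa\,\prt_s\Delta=2$, with
$\prt_s\Delta=2\int\xi f_o\,d\xi>0$ at $s=0$. It therefore increases with $u$, and the
second moment of Eq.~(\ref{evol}) can be solved for the sound velocity:
\begin{equation}\label{inverse}
 c^2(\sigma_0)=\frac{d\Delta/du+d^2\Delta/du^2}{2+d\Delta/du}.
\end{equation}
The freeze-out temperature, the particle mass and the thermal smearing do not appear
here. Thus the function $\Delta(u)$ for any one species determines $c$ at the
\emph{initial} density, and then Eq.~(\ref{c2}) gives $T(\sigma)$ up to a constant
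factor. In Landau's model $l$ is inversely proportional to the center-of-mass energy
$E$, and $N\propto2l\sigma_0$. So for a given pair of nuclei
$u=\ln(NE)+\mathrm{const}$ is itself observable.

\subsection{Other initial conditions}

The functions $F$ and $H$ also give the spectrum for initial profiles other than a
slab. Consider any continuous, piecewise smooth flow for which the region $t>0$,
$\sigma>\sigma_f$ is bounded and has a piecewise smooth boundary. In this region
define the form $\omega=F\,d\psi-ZH\,d\phi$, with $F$ and $H$ taken at $\xi=y_p-y$ and
at the local density. Using Eq.~(\ref{back}) and $dZ=2\kappa Z\,ds$, we find
\begin{equation*}
\begin{split}
 d\omega=&-\prt_\xi H\,(ds\wedge d\psi-Z\,dy\wedge d\phi)\\
 &-\prt_\xi F\,(dy\wedge d\psi-Z\,ds\wedge d\phi).
\end{split}
\end{equation*}
Since $d\psi\mp Zd\phi$ is proportional to $dx-v_\pm dt$, Eqs.~(\ref{diag}) say that
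$(dy\pm ds)\wedge(d\psi\mp Zd\phi)=0$. Hence both brackets vanish and $\omega$ is
closed. On the freeze-out isotherm it is the integrand of Eq.~(\ref{CF}). Stokes'
theorem moves the integral to the line $t=0$:
\begin{equation}\label{general}
 \frac{dN}{dy_p}=\mathcal N\int_{\sigma>\sigma_f}
 \sigma\,(F\cosh y+cH\sinh y)\Big|_{t=0}\,dx .
\end{equation}
For matter initially at rest, the spectrum is simply the entropy-weighted sum of slab
spectra, although the flow is nonlinear.

The form $\omega$ is one of the additional conservation laws of a system of two
hyperbolic equations \cite{lax}. A linear relation between freeze-out data and the
earlier flow was used, for constant $c$, in Ref.~\cite{sy}. Equation (\ref{general})
needs neither constant $c$ nor an invertible hodograph map. It does assume the absence
of shocks, which we have proved only for the slab.

\section{Comparison with the solutions for constant sound velocity}

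The series (\ref{series}) can be summed whenever $\kappa'=\kappa^2-m^2$ with a constant
$m$ (a similar Riccati condition is used for random walks in Ref.~\cite{iacus}). Let
$g=I_0(\zeta)$ with $\zeta=m\sqrt{\rho^2-y^2}$, so that $\prt_a\prt_bg=m^2g$. Then
$4P_+=\kappa g+\prt_bg$ and $4P_-=\kappa g+\prt_ag$ satisfy Eqs.~(\ref{system}) and
(\ref{bc}). Together with Eq.~(\ref{psiphi}) this gives
\begin{equation}\label{bessel}
\begin{split}
 P_\pm&=\frac14\left[\kappa I_0(\zeta)+m\sqrt{\frac{\rho\pm y}{\rho\mp y}}\,I_1(\zeta)\right],\\
 \phi&=\frac{lT_0}{c_0}\,e^{\Lambda}I_0(\zeta).
\end{split}
\end{equation}
An example with variable sound velocity is $\kappa=m\coth m(\rho_*-\rho)$,
$1/c=\sqrt{1+m^2}+\kappa$, which satisfies Eq.~(\ref{derivs}). For $m=1/\sqrt3$ its
sound velocity rises from zero at the vacuum toward $1/\sqrt3$ at high density.

For $p=\eps/3$ we have $\kappa=m=1/\sqrt3$ and $\rho=-\sqrt3\,\theta$, where
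$\theta=\ln(T/T_0)$, so $\zeta=\sqrt{\theta^2-y^2/3}$. With $T_0=1$,
Eq.~(\ref{bessel}) becomes $\phi=\sqrt3\,le^{-\theta}I_0(\zeta)$. This is the
combination $W-\prt_\theta W$ for Khalatnikov's potential
$$
 W=\sqrt3\,le^{\theta}\int_{y/\sqrt3}^{-\theta}e^{2z}I_0\bigl(\sqrt{z^2-y^2/3}\bigr)\,dz .
$$
Equation (\ref{boundary}) reduces to the boundary law of Ref.~\cite{kamch}, whose
parameter is $r=2\rho$. Equation (\ref{width}) gives
$D=3|\theta|-\frac32(1-e^{-2|\theta|})$, and inserting this for $\Delta$ in
Eq.~(\ref{inverse}) returns $c^2=1/3$ at every $\theta$. Equation (\ref{center}) gives
$t\approx l\sqrt{2/(3\pi|\theta|)}\,e^{3|\theta|}$, also in agreement with
Ref.~\cite{kamch}.

The entropy distribution in the overlap region takes the known Bessel form
\cite{milekhin,bps},
\begin{equation}
\begin{split}
 \frac{d\psi}{dy}&=\frac{Se^{\theta}}{2\sqrt3}
 \left[I_0(\zeta)+\frac{|\theta|}{\zeta}I_1(\zeta)\right]\\
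 &\approx\frac{S}{2\sqrt{6\pi}}\,\frac{|\theta|+\zeta}{\zeta^{3/2}}\,e^{\theta+\zeta},
 \qquad\zeta\gg1 .
\end{split}
\end{equation}
The asymptotic distribution of Ref.~\cite{kamch} contains an extra factor
$\zeta/(|\theta|+2\zeta)$. That expression results if only the second term is kept in
the combination $\prt_y^2W-\prt_\theta W$ which determines the entropy flux. The extra
factor is nearly constant in the Gaussian region, but it should be removed when $|y|$
is comparable with $|\theta|$.

\section{Conclusion}

We have solved the Landau-Khalatnikov problem for any equation of state obeying the
conditions (\ref{assume}) and have shown that the solution holds at all times. The
motion of the boundaries, the cooling at the center and the pre-exponential factor,
known before for constant sound velocity, are obtained in this generality, the last
two with error bounds. The random-walk representation also gives the exact width of
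the rapidity distribution and allows the sound velocity to be recovered from the
dependence of particle spectra on the initial density.

These results concern ideal one-dimensional flow. They do not cover first-order phase
transitions, where convexity fails and shocks form. Equation (\ref{inverse}) further
assumes a slab at rest, with the same equation of state and freeze-out condition at
all energies. Its application to data would require estimates of the effects of
transverse expansion, viscosity and incomplete stopping, which we have not attempted.

\begin{thebibliography}{99}

\bibitem{landau} L. D. Landau, Izv. Akad. Nauk SSSR, Ser. Fiz. {\bf 17}, 51 (1953).

\bibitem{khal} I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. {\bf 27}, 529 (1954).

\bibitem{bl} S. Z. Belenkij and L. D. Landau, Usp. Fiz. Nauk {\bf 56}, 309 (1955).

\bibitem{milekhin} G. A. Milekhin, Sov. Phys. JETP {\bf 8}, 829 (1959).

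\bibitem{bps} G. Beuf, R. Peschanski, and E. N. Saridakis, Phys. Rev. C {\bf 78},
064909 (2008); arXiv:0808.1073.

\bibitem{wong} C.-Y. Wong, A. Sen, J. Gerhard, G. Torrieri, and K. Read, Phys. Rev. C
{\bf 90}, 064907 (2014); arXiv:1408.3343.

\bibitem{ps} R. Peschanski and E. N. Saridakis, Nucl. Phys. A {\bf 849}, 147 (2011);
arXiv:1006.1603.

\bibitem{kamch} A. M. Kamchatnov, {\it Landau-Khalatnikov problem in relativistic
hydrodynamics}, arXiv:1906.03596.

\bibitem{suzuki} N. Suzuki, Phys. Rev. C {\bf 81}, 044911 (2010).

\bibitem{sy} M. Stephanov and Y. Yin, {\it Reversing a heavy-ion collision},
arXiv:1404.5910.

\bibitem{pb} H. Petersen and M. Bleicher, {\it Longitudinal flow and onset of
deconfinement}, arXiv:nucl-th/0611001.

\bibitem{shuryak} E. V. Shuryak, Yad. Fiz. {\bf 16}, 395 (1972).

\bibitem{goldstein} S. Goldstein, Quart. J. Mech. Appl. Math. {\bf 4}, 129 (1951).

\bibitem{kac} M. Kac, Rocky Mountain J. Math. {\bf 4}, 497 (1974).

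\bibitem{iacus} S. M. Iacus, Statist. Probab. Lett. {\bf 55}, 83 (2001).

\bibitem{ag} L. Angelani and R. Garra, {\it Probability distributions for the
run-and-tumble models with variable speed and tumbling rate}, arXiv:2001.02487.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\it Fluid Mechanics} (Pergamon, Oxford,
1987).

\bibitem{anile} A. M. Anile, {\it Relativistic Fluids and Magneto-Fluids} (Cambridge
University Press, Cambridge, 1989).

\bibitem{daniels} H. E. Daniels, Ann. Math. Statist. {\bf 25}, 631 (1954).

\bibitem{newman} C. M. Newman, Commun. Math. Phys. {\bf 41}, 1 (1975).

\bibitem{cf} F. Cooper and G. Frye, Phys. Rev. D {\bf 10}, 186 (1974).

\bibitem{lax} P. D. Lax, in {\it Contributions to Nonlinear Functional Analysis},
edited by E. H. Zarantonello (Academic, New York, 1971), p.~603.

\end{thebibliography}

\end{document}
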